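\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\MST}{\mathrm{MST}}

\title{A Simple Dynamic Light Spanner for Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhore, Conroy, and Filtser showed how to maintain a $(1+\e)$-spanner of lightness $\e^{-O(d)}$ under point insertions and deletions in a metric of doubling dimension $d$. Their update time is $(\e^{-1}\log\Phi)^{O(d)}$, where $\Phi$ is the aspect ratio. We give a short, self-contained proof of this theorem. Our spanner is defined by one rule, applied level by level to a hierarchy of nets. The proof needs neither an approximate distance oracle nor the theorem that greedy spanners are light; the only outside fact it uses is the packing bound. The simpler algorithm is also faster, with worst-case update time $\e^{-O(d)}\log\Phi$.
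\end{abstract}

\section{Introduction}

Fix a metric space $(\cX,\delta)$ and a finite set $X\subseteq\cX$. A graph on points of $X$ is \emph{geometric} if each edge $e=(u,v)$ has weight $|e|=\delta(u,v)$. A geometric graph $L$ on $X$ is a \emph{$t$-spanner} if its shortest-path metric satisfies $\delta_L(u,v)\le t\cdot\delta(u,v)$ for all $u,v\in X$. Its \emph{lightness} is its total weight $w(L)$ divided by the weight $w(\MST)$ of a minimum spanning tree of $X$.

\paragraph{Doubling metrics.}
The space has \emph{doubling dimension} $d$ if each ball can be covered by $2^d$ balls of half the radius. Gao, Guibas, and Nguyen~\cite{GGN06} built sparse $(1+\e)$-spanners from a hierarchy of nets, but these can have logarithmic lightness even on a line. Gottlieb~\cite{Got15} was the first to obtain constant lightness in doubling metrics. Borradaile, Le, and Wulff-Nilsen~\cite{BLW19} then proved the bound $\e^{-O(d)}$ for the greedy spanner, by a four-phase hierarchical clustering argument.

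\paragraph{Dynamic spanners.}
Sparse spanners can be updated in time $\e^{-O(d)}\log\Phi$~\cite{GGN06}, where $\Phi$ bounds the ratio of the largest to the smallest distance, and even in time $\e^{-O(d)}\log|X|$~\cite{GR08}. For light spanners, Eppstein and Khodabandeh~\cite{EK24} bounded the number of edge changes per update in Euclidean space. Bhore, Conroy, and Filtser~\cite{BCF26} gave the first fast algorithm, with update time $(\e^{-1}\log\Phi)^{O(d)}$.

Their proof, the only earlier one we know of, has three parts. It defines a \emph{delayed greedy spanner} and derives its lightness from~\cite{BLW19}. It shows that this spanner can be repaired locally. Finally, it builds a dynamic distance oracle to carry out the greedy tests. The oracle's error grows at each scale, so it is built on a second spanner of precision about $\e/\log\Phi$, and it uses two kinds of distance estimates and a family of sketch graphs.

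\begin{question}\label{q:main}
Can a light spanner be maintained without accurately estimating its distances?
\end{question}

\subsection{Our Contribution}

We show that it can. As in~\cite{BCF26}, a set is \emph{$(1,\Phi)$-bounded} if all distances between distinct points lie in $[1,\Phi]$. We use the usual conventions $d\ge1$, $0<\e\le\frac12$ and $\Phi\ge2$, and charge unit time for arithmetic and for evaluating $\delta$.

\begin{theorem}\label{thm:main}
Let $(\cX,\delta)$ have doubling dimension $d$. Suppose that $X\subseteq\cX$ starts empty, changes by insertions and deletions, and is always $(1,\Phi)$-bounded. Given $\e$ and $\Phi$, a deterministic algorithm maintains a $(1+\e)$-spanner of $X$ with lightness $\e^{-O(d)}$, in worst-case time $\e^{-O(d)}\log\Phi$ per update.
\end{theorem}

This implies the main theorem of~\cite{BCF26}. It also answers their question of whether the exponent of $\log\Phi$ can be made independent of $d$. The algorithm is not given $d$.

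\paragraph{Techniques.}
For each pair of nearby net points we store one number, the length of \emph{some} walk between them in the spanner. A pair inherits its number from a shortest path one level down. If that path is too long, we buy the direct edge instead. The stretch bound and the locality of updates follow easily.

The stored numbers can overestimate spanner distances, so we may buy edges that a greedy algorithm would reject. We make no attempt to control this error, and bound the weight directly. Pruning and shortcutting a tree shows that $X$ looks like a line segment at most places and scales, so much so that we can afford \emph{every} edge at the other places. Where $X$ looks like a segment, a pair of consecutive net points can inherit from a path that no other such pair uses. The sum of the numbers of these pairs is therefore a potential that pays for the purchases. This argument replaces both the oracle of~\cite{BCF26} and the theorem of~\cite{BLW19}.

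\subsection{Related Work}

\paragraph{Sources of the algorithm.}
The net hierarchy, its maintenance and the stretch argument are standard~\cite{GGN06,KL04}; we include their proofs. Filtering a sparse spanner by distances in a coarser graph goes back to Das and Narasimhan~\cite{DN97}. From~\cite{BCF26} we take two ideas: a decision should consult only lower levels, through stored estimates, and an update can then be repaired bottom-up in balls of radius proportional to the scale.

\paragraph{Sources of the analysis.}
That a short curve is nearly straight at most places and scales is the theme of Jones's traveling salesman theorem~\cite{Jon90}. David and Schul~\cite{DS} proved a sharp form of this for curves in doubling metrics. Our Lemma~\ref{lem:marks} is an elementary fixed-threshold relative for finite sets. Gottlieb~\cite{Got15} also straightens paths by shortcuts that are paid for by the length they save. Treating the branching and path-like parts of a tree separately is central to~\cite{BLW19}, and Le and Solomon~\cite{LS23} bound lightness by a potential that decreases across scales. Our \emph{links} are edges of Toussaint's relative neighborhood graph~\cite{Tou80}. We use no theorem from these papers.

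\section{Net hierarchies and the spanner}\label{sec:spanner}

\paragraph{Preliminaries.}
Let $B(x,r)$ be the closed ball of radius $r$ around $x$, and let $\delta_G$ be the shortest-path distance in a weighted graph $G$. Logarithms are in base two. We construct a $(1+2\e)$-spanner and halve $\e$ at the end. A set is \emph{$r$-separated} if its points are at pairwise distance at least $r$. Iterating the doubling property gives the following.

\begin{observation}[Packing bound]
For $\alpha\ge2$, a ball of radius $\alpha r$ contains at most $\alpha^{O(d)}$ points of any $r$-separated set.
\end{observation}

\subsection{Net Hierarchies}

Put $h=\lfloor\log\Phi\rfloor+1$ and $c=64/\e$. A \emph{net hierarchy} is a sequence $X=N_0\supseteq N_1\supseteq\dots\supseteq N_h$ in which $N_i$ is a maximal $2^i$-separated subset of $N_{i-1}$. Maximality says that each point of $N_{i-1}$ is at distance less than $2^i$ from $N_i$. Hence each point of $X$ is within $2^{i+1}$ of $N_i$. Note that $N_0$ is $1$-separated and $|N_h|\le1$.

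Let $G_i$ be the graph on $N_i$ that joins all pairs at distance at most $c2^i$. By packing, its degrees are $\e^{-O(d)}$.

\subsection{The Invariant for Our Light Spanner}

Each edge of $G_i$ carries a weight $w_i$, which may exceed its length, and may be flagged as \emph{bought}. The distance $\delta_{G_i}$ refers to the weights $w_i$. Let $G_{-1}$ be the graph on $X$ with no edges. The following rule determines all weights and flags, level by level.

\begin{invariant}\label{inv}
Let $(u,v)$ be an edge of $G_i$. If
\begin{equation}\label{eq:test}
\delta_{G_{i-1}}(u,v)\le(1+\e)\,\delta(u,v)-\e2^{i-1},
\end{equation}
then the edge is not bought and $w_i(u,v)=\delta_{G_{i-1}}(u,v)$. Otherwise it is bought and $w_i(u,v)=\delta(u,v)$.
\end{invariant}

Our spanner $L$ is the geometric graph on $X$ formed by the pairs that are bought at some level. By induction on $i$, the weight $w_i(u,v)$ is the length of a $u$--$v$ walk in $L$. Thus each edge of $G_i$ satisfies
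\begin{equation}\label{eq:weights}
\delta(u,v)\le\delta_L(u,v)\le w_i(u,v)\le(1+\e)\,\delta(u,v).
\end{equation}

\begin{lemma}\label{lem:stretch}
If Invariant~\ref{inv} holds, then $L$ is a $(1+2\e)$-spanner of $X$.
\end{lemma}
\begin{proof}
We bound $\delta_L(x,y)$ by induction on $\ell=\delta(x,y)$. If $\ell\le c$, apply~\eqref{eq:weights} to $G_0$. Otherwise choose $i$ with $c2^{i-2}<\ell\le c2^{i-1}$. Then $2\le i\le h$, and $s=2^{i+1}$ is less than $\e\ell/8$. Take $u,v\in N_i$ within $s$ of $x,y$ respectively. Since $0<\delta(u,v)\le\ell+2s\le c2^i$, the pair $(u,v)$ is an edge of $G_i$. By~\eqref{eq:weights} and the induction hypothesis for $(x,u)$ and $(v,y)$,
\[
\delta_L(x,y)\le(1+\e)(\ell+2s)+2(1+2\e)s\le(1+\e)\ell+7s\le(1+2\e)\ell.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:light}
If Invariant~\ref{inv} holds, then $w(L)\le\e^{-O(d)}\,w(\MST)$.
\end{lemma}

Section~\ref{sec:light} proves Lemma~\ref{lem:light}, and Section~\ref{sec:update} shows how to maintain the invariant.

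\section{Bounding the Lightness}\label{sec:light}

In this section $X$ is fixed and has at least two points. The objects defined here serve only the analysis.

\begin{definition}
A set $Y\subseteq X$ is \emph{$\sigma$-straight} if there is a map $f\colon Y\to\mathbb R$ such that, for all $u,v\in Y$:
\begin{enumerate}
\item[(i)] $|f(u)-f(v)|$ differs from $\delta(u,v)$ by at most $\sigma$;
\item[(ii)] some point of $X$ is within $\delta(u,v)/2+\sigma$ of both $u$ and $v$.
\end{enumerate}
Let $\sigma_i=\e2^i/12$. An edge of $G_i$ is \emph{good} if $i\ge1$ and $X\cap B(u,2c2^i)$ is $\sigma_i$-straight for each of its endpoints $u$. Otherwise it is \emph{bad}.
\end{definition}

We show that the bad edges are light even if all of them are bought, and then charge the bought good edges to them.

\subsection{Bad Edges}

An \emph{$r$-skeleton} is a geometric tree on a subset of $X$ that has a vertex within distance $r$ of each point of $X$. The \emph{$r$-cost} of a tree is the sum of $|e|+\max\{|e|-r,0\}$ over its edges. Let $\tau(r)$ be the least $r$-cost of an $r$-skeleton. Then $\tau$ is nonincreasing and $0\le\tau(r)\le2w(\MST)$. The next lemma says that $\tau$ drops for each place where $X$ is not straight.

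\begin{lemma}\label{lem:marks}
Let $r>0$ and $R\ge8$. There is a set $M\subseteq X$ with $r|M|\le4\bigl(\tau(r)-\tau(8Rr)\bigr)$ such that $X\cap B(p,Rr)$ is $10r$-straight whenever $B(p,8Rr)\cap M=\varnothing$.
\end{lemma}
\begin{proof}
Let $T_0$ be an $r$-skeleton of $r$-cost $\tau(r)$. Call an edge \emph{long} if its length exceeds $2r$, and let $\lambda$ be the number of long edges of $T_0$. We modify the tree in two steps and mark some vertices. The marked vertices will form $M$.

\medskip\noindent\textbf{Pruning.}
Let $T_1$ be a minimal subtree of $T_0$ that is within $T_0$-distance $3r$ of every vertex of $T_0$. It is a $4r$-skeleton. Put $g=w(T_0)-w(T_1)$. If $z$ is a leaf of $T_1$ whose edge is not long, then a pruned path of length more than $r$ hangs from $z$, since otherwise $z$ could be pruned too. These paths are disjoint, so $T_1$ has at most $2\lambda+g/r$ leaves. It therefore has at most that many vertices of degree three or more. Mark these branching vertices and the endpoints of the long edges of $T_1$. This makes at most $4\lambda+g/r$ marks, and ensures that
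\begin{equation}\label{eq:unmarked}
\text{each unmarked vertex has degree at most two and meets no long edge.}
\end{equation}

\noindent\textbf{Shortcutting.}
Starting from $T=T_1$, repeat the following as long as $T$ has vertices $a,b$ with
\begin{equation}\label{eq:shortcut}
\delta(a,b)\le3Rr,\qquad \delta_T(a,b)>\delta(a,b)+r,\qquad\text{and no mark in }B(a,4Rr).
\end{equation}
Take the shortest prefix of the tree path from $a$ to $b$ whose length exceeds $\delta(a,b)+r$. Its interior vertices lie in $B(a,4Rr)$, so they are unmarked and have degree two. Delete the edges and interior vertices of the prefix. This leaves two trees, one containing $a$ and the other $b$. Join them by the edge $(a,b)$, and mark $a$ and $b$.

Each round preserves~\eqref{eq:unmarked} and marks a new vertex, so the process stops, say after $k$ rounds. Then $|M|\le4\lambda+g/r+2k$.

\medskip\noindent\textbf{Counting the marks.}
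No marked vertex is ever deleted, and each vertex deleted from $T_1$ is within $4Rr$ of a mark. So the final tree $T$ is an $r'$-skeleton for $r'=8Rr$. The $r'$-cost of a long edge is smaller than its $r$-cost by at least $r$, so $T_0$ has $r'$-cost at most $\tau(r)-\lambda r$. Pruning lowers the $r'$-cost by at least $g$. Each shortcut lowers it by at least $r$, because the new edge is shorter than $r'$ and so costs only its length. Hence
\[
\tau(r)-\tau(r')\ge\lambda r+g+kr\ge r|M|/4.
\]

\noindent\textbf{Straightness.}
Suppose that $B(p,8Rr)$ has no mark, and let $Y=X\cap B(p,Rr)$. For each $u\in Y$ choose a vertex $\bar u$ of $T_1$ within $4r$ of $u$. The ball $B(\bar u,4Rr)$ has no mark, so $\bar u$ survives in $T$. For $u,v\in Y$ we have $\delta(\bar u,\bar v)\le(2R+8)r\le3Rr$. As no pair satisfies~\eqref{eq:shortcut} any longer,
\[
\delta(\bar u,\bar v)\le\delta_T(\bar u,\bar v)\le\delta(\bar u,\bar v)+r\le4Rr.
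\]
In particular the tree path from $\bar u$ to $\bar v$ has no mark. So all the vertices $\bar u$ lie in one component of $T-M$. By~\eqref{eq:unmarked}, this component is a path without long edges. Let $f(u)$ be the distance along it from one end to $\bar u$. Then $|f(u)-f(v)|=\delta_T(\bar u,\bar v)$ differs from $\delta(u,v)$ by at most $9r$, which gives~(i). The path has a vertex whose position is within $r$ of $(f(u)+f(v))/2$. This vertex is within $4r+(\delta(u,v)+9r)/2+r$ of both $u$ and $v$, which gives~(ii).
\end{proof}

\begin{lemma}\label{lem:bad}
Let $m_i$ be the number of bad edges of $G_i$. Then $\sum_{i=0}^h2^im_i\le\e^{-O(d)}\,w(\MST)$.
\end{lemma}
\begin{proof}
We have $m_0\le\e^{-O(d)}|X|$ and $|X|\le2w(\MST)$. For $i\ge1$, let $M_i$ be given by Lemma~\ref{lem:marks} with $r_i=\sigma_i/10$ and $R=240c/\e$, so that $Rr_i=2c2^i$. A bad edge of $G_i$ has an endpoint within $16c2^i$ of $M_i$. By packing, $2^im_i\le\e^{-O(d)}r_i|M_i|$. With $q=\lceil\log 8R\rceil=O(\log\frac1\e)$, the resulting sum telescopes:
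\[
\sum_{i=1}^hr_i|M_i|\le4\sum_{i=1}^h\bigl(\tau(r_i)-\tau(r_{i+q})\bigr)\le8q\cdot w(\MST).\qedhere
\]
\end{proof}

\subsection{Good Edges}

A point $z$ is \emph{between} $u$ and $v$ if $\delta(u,z)$ and $\delta(z,v)$ are both less than $\delta(u,v)$. An edge of $G_i$ is a \emph{link} if no point of $N_i$ is between its endpoints.

\begin{lemma}\label{lem:good}
Let $1\le i\le h$.
\begin{enumerate}
\item[(a)] If a good edge $(u,v)$ of $G_i$ is bought, then so is some link of $G_i$ with both ends in $B(u,c2^i)$.
\item[(b)] The ends of each good link of $G_i$ are joined by a path of links of $G_{i-1}$, and these paths can be chosen pairwise edge-disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(u,v)$ be a good edge of $G_i$, and write $\sigma=\sigma_i$. Let $f$ be the map for the $\sigma$-straight set $Y=X\cap B(u,2c2^i)$, negated if necessary so that $f(u)\le f(v)$. The values of $f$ at distinct points of $Y\cap N_{i-1}$ differ by at least $2^{i-1}-\sigma>2\sigma$. By~(i), among any three such points, the two with extreme values are strictly the farthest apart. In other words, for $a,b,z\in Y\cap N_{i-1}$,
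\begin{equation}\label{eq:order}
z\text{ is between }a\text{ and }b\iff f(z)\text{ lies strictly between }f(a)\text{ and }f(b).
\end{equation}
For $j\in\{i-1,i\}$, let $P_j$ list the points of $Y\cap N_j$ with value in $[f(u),f(v)]$, in increasing order. The list runs from $u$ to $v$. By~\eqref{eq:order}, its points are at pairwise distance at most $\delta(u,v)\le c2^i$. No point of $N_j$ is between two consecutive points of $P_j$: such a point would lie in $Y$, and by~\eqref{eq:order} it would have been listed between them.

\medskip\noindent\textbf{Part (a).}
By the above, $P_i$ is a path of links of $G_i$ inside $B(u,c2^i)$. Suppose that it has $k$ links and none is bought. Then $k\ge2$, since $(u,v)$ is bought. By~(i), the lengths of these links sum to at most $f(v)-f(u)+k\sigma\le\delta(u,v)+(k+1)\sigma$. Each of them satisfies~\eqref{eq:test}, and $\e2^{i-1}=6\sigma$. Adding these inequalities gives
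\[
\delta_{G_{i-1}}(u,v)\le(1+\e)\,\delta(u,v)+2(k+1)\sigma-6k\sigma\le(1+\e)\,\delta(u,v)-6\sigma.
\]
So $(u,v)$ satisfies~\eqref{eq:test} and is not bought, a contradiction.

\medskip\noindent\textbf{Part (b).}
Let $(u,v)$ be a good link. Take the point given by~(ii) and move to a nearest point of $N_i$. This net point is at distance less than $\delta(u,v)/2+3\cdot2^i$ from both $u$ and $v$. It is not between them, so $\delta(u,v)<6\cdot2^i\le c2^{i-1}$. Hence $P_{i-1}$ is a path of links of $G_{i-1}$. We assign this path to $(u,v)$.

Suppose that an edge $(a,b)$ of this path also lies on the path assigned to a good link $(u',v')$. Then each of $a,b$ is equal to $u'$, equal to $v'$, or between them. In particular $u'$ and $v'$ are within $6\cdot2^i$ of $a$, so they lie in $Y$. By~\eqref{eq:order}, the closed interval with ends $f(u'),f(v')$ shares the two distinct points $f(a),f(b)$ with $[f(u),f(v)]$. Since both pairs are links, \eqref{eq:order} also shows that neither interval has an end of the other in its interior. So the intervals coincide, and $\{u',v'\}=\{u,v\}$.
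\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
Let $W_i$ be the total $w_i$-weight of the links of $G_i$, with $W_{-1}=0$. Let $b_i$ be the number of bought good links of $G_i$.

By Lemma~\ref{lem:good}(b), the distances $\delta_{G_{i-1}}(u,v)$ sum to at most $W_{i-1}$ over the good links $(u,v)$ of $G_i$. If such a link is not bought, its weight equals this distance. If it is bought, its weight $\delta(u,v)$ is smaller than this distance by at least $\e\delta(u,v)-\e2^{i-1}\ge\e2^{i-1}$, because~\eqref{eq:test} fails. A bad link weighs at most $2c2^i$ by~\eqref{eq:weights}. Therefore
\[
W_i\le W_{i-1}-\e2^{i-1}b_i+2c2^im_i\qquad(0\le i\le h).
\]
Summing over $i$ and using $W_h\ge0$ gives $\sum_i2^ib_i\le(4c/\e)\sum_i2^im_i$.

At most $b_i+m_i$ links of $G_i$ are bought. By Lemma~\ref{lem:good}(a) and packing, at most $\e^{-O(d)}(b_i+m_i)$ edges of $G_i$ are bought, counting the bad ones. Each has length at most $c2^i$. Thus $w(L)\le\e^{-O(d)}\sum_i2^im_i$, and Lemma~\ref{lem:bad} completes the proof.
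\end{proof}

\section{Implementing Updates}\label{sec:update}

We store the nets, and store each $G_i$ as adjacency lists with weights and flags. Each point has pointers to its lists at all levels. One procedure handles both the insertion and the deletion of a point $x$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\underline{\textsc{Update}$(x)$}:
\begin{enumerate}
\item \emph{Locate.} Set $Z_h\gets N_h\cap B(x,12c2^h)$. For $i=h,\dots,1$, let $Z_{i-1}$ consist of those points of $Z_i$ and their $G_{i-1}$-neighbors that lie in $B(x,12c2^{i-1})$.
\item \emph{Repair the nets.} Add $x$ to $N_0$, or remove $x$ and its edges from all levels. For $i=1,\dots,h$, scan the points $y\in N_{i-1}\cap B(x,2^i)$, and add $y$ to $N_i$ if no point of the current $N_i$ is at distance less than $2^i$ from $y$. Make every change to a net $N_i$ in $Z_i$ as well.
\item \emph{Repair the edges.} For $i=0,\dots,h$, consider all distinct $u,v\in N_i\cap B(x,4c2^i)$ with $\delta(u,v)\le c2^i$. Add $(u,v)$ to $G_i$ if it is missing. Set its weight and flag by the rule of Invariant~\ref{inv}, measuring distances in the subgraph of $G_{i-1}$ induced by $Z_{i-1}$. (For $i=0$, buy the edge.)
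\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:update}
\textsc{Update}$(x)$ restores the net hierarchy, the graphs $G_i$ and Invariant~\ref{inv}, in time $\e^{-O(d)}\log\Phi$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} We claim that $Z_i=N_i\cap B(x,12c2^i)$, by downward induction on $i$. A point $y\in N_{i-1}\cap B(x,12c2^{i-1})$ is within $2^i$ of some $z\in N_i$. Then $z\in Z_i$, and $y$ equals $z$ or is adjacent to it in $G_{i-1}$.

\medskip\noindent\textbf{Step 2.} The nets stay nested and separated. Each $N_i$ changes only inside $B(x,2^i)$, so the formula for $Z_i$ remains true. For maximality, consider a point $y\in N_{i-1}$ that is not scanned, so $\delta(x,y)>2^i$. It belonged to the old $N_{i-1}$, and hence was at distance less than $2^i$ from a point of the old $N_i$. That point is not $x$, so it is still in $N_i$.

\medskip\noindent\textbf{Step 3.} An edge that must enter or leave $G_i$ has an end in $B(x,2^i)$. So the new edge set is correct, and all changes to $G_i$, including changes of weight, lie inside $B(x,4c2^i)$. Assume that the invariant has been restored below level $i$, and let $(u,v)$ be an edge of $G_i$. Its correct weight and flag depend only on the $u$--$v$ paths of weight at most $2c2^i$ in $G_{i-1}$. By~\eqref{eq:weights}, such paths stay in $B(u,2c2^i)$, both before and after the update.
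\begin{itemize}
\item If $u,v\in B(x,4c2^i)$, then these paths stay in $N_{i-1}\cap B(x,6c2^i)=Z_{i-1}$. So the edge is recomputed correctly.
\item Otherwise, say $u\notin B(x,4c2^i)$. Then $B(u,2c2^i)$ is disjoint from $B(x,4c2^{i-1})$, which contains all changes to $G_{i-1}$. So the old weight and flag are still correct.
\end{itemize}

\noindent\textbf{Running time.} The work at level $i$ involves only $Z_{i-1}$, $Z_i$ and the adjacency lists of their points, and takes time polynomial in their sizes. These sizes are $\e^{-O(d)}$ by packing, and there are $h+1=O(\log\Phi)$ levels.
\end{proof}

An edge of $G_i$ has length in $[2^i,c2^i]$, so each pair is an edge at no more than $1+\log c$ consecutive levels. Whenever a bought edge appears or disappears, we inspect these levels and update an explicit edge list of $L$, within the same time bound. Lemmas~\ref{lem:stretch}, \ref{lem:light} and~\ref{lem:update}, applied with $\e/2$ in place of $\e$, now prove Theorem~\ref{thm:main}.

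\section{Conclusion and Open Questions}

One local rule on a net hierarchy gives a light spanner that can be updated in time $\e^{-O(d)}\log\Phi$. The other question raised in~\cite{BCF26} is not settled here: can the dependence on $\Phi$ be removed, ideally to match the time $\e^{-O(d)}\log|X|$ known for sparse spanners~\cite{GR08}? Compressing the hierarchy does not seem to suffice, because a changed weight can propagate through every nontrivial level above it.

\end{document}
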